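\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
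\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title[Invertible analytic functions and Schubert varieties]{Invertible analytic functions on complements of rational Schubert varieties and universal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gehrmann identified the group of invertible analytic functions on Drinfeld's symmetric space with the dual of an extension of a generalized Steinberg representation of $\PGL_n$. We prove such a theorem for every adjoint semisimple group over every non-Archimedean local field, and for every domain obtained from a flag variety by removing the rational translates of a union of rational Schubert varieties. This includes the symmetric spaces of orthogonal groups in all dimensions. We also decide when the extensions that occur are universal. For split groups they are, in any characteristic and for arbitrary coefficients. In general they are universal for prodiscrete and locally compact coefficients, with exactly two families of exceptions.
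\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}
Let $F$ be a non-Archimedean local field of residue characteristic $p$. Drinfeld's symmetric space is obtained from $\PP^{n-1}$ by removing the $F$-rational hyperplanes. Up to constants, its invertible analytic functions correspond to the $\Z$-valued measures of mass zero on the set of these hyperplanes. This is due to van der Put \cite{vdP} for $n=2$, and to Gekeler \cite{Gek} and Junger \cite{Ju} in general.

Gehrmann determined how the constants sit inside this $\PGL_n(F)$-module. Let $v_r(N)$ be the group of continuous $N$-valued functions modulo constants on the Grassmannian of $r$-planes in $F^n$. He constructed an extension of $\Z$ by $v_r(F^\times)$ and proved that, for $r=n-1$, its dual is the group of invertible functions (\cite{Ge}, Theorem 13). From results of Dat \cite{Dat}, Orlik \cite{Or} and Colmez--Dospinescu--Hauseux--Nizio\l{} \cite{CDHN} he deduced a partial universal property (\cite{Ge}, Proposition 9). It requires $F$ to be $p$-adic and $N$ to be a topologically finitely generated profinite group whose order involves, apart from $p$, only primes that are bon and banal.

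In this article we treat an arbitrary adjoint semisimple group $G$ over $F$ and an arbitrary flag variety. The closest earlier result beyond projective space that we know of is the theorem of Gehrmann--Sprehe \cite{GS} on products of subsets of $\PP^1$. It covers the orthogonal symmetric spaces of \cite{DGL} for quadratic forms in four variables.

Section \ref{S1} is about universality. A maximal $F$-parabolic subgroup $P$ of an $F$-simple group $G$ corresponds to a simple root $\alpha$, defined over a finite extension $F_\alpha$ of $F$. Put $v_\alpha(N)=C(G(F)/P(F),N)/N$. The fundamental weight of $\alpha$ yields a class $c_{\un}\in \HH^1_{\ct}(G(F),v_\alpha(F_\alpha^\times))$, and the question is whether
\begin{equation}\label{univmap}
\Hom(F_\alpha^\times,N)\too \HH^1_{\ct}(G(F),v_\alpha(N)),\quad \lambda\longmapsto\lambda_*(c_{\un})
\end{equation}
is bijective. For split $G$ we prove this for every $F$ and every topological abelian group $N$. Taking $G=\PGL_n$ removes all hypotheses from Gehrmann's proposition and confirms his expectation for function fields (\cite{Ge}, Remark 10). For non-split $G$ we compute the right hand side whenever the continuous characters of $N$ separate points, as they do for prodiscrete and for locally compact groups. Here universality can fail. It does so exactly for two families of quaternionic unitary groups with $p$ odd, where $F_\alpha^\times$ has to be replaced by a double cover (Theorem \ref{H1} and Corollary \ref{universal}). We do not use the earlier computations of extension groups. Instead we turn the problem into one about central extensions of $G(F)$ and apply theorems of Steinberg, Moore, Matsumoto, Brylinski--Deligne and Prasad.

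Section \ref{S2} is about analytic functions. Let $X$ be a flag variety of $G$ over a complete extension $E$ of $F$, and let $Z\subsetneq X$ be a closed subvariety that is stable under a minimal $F$-parabolic subgroup. Let $\cA_E$ be the ring of analytic functions on
$$\Omega=X^{\an}\setminus G(F)\cdot Z^{\an}.$$
Our main result, Theorem \ref{main}, identifies the $G(F)$-module $\cA_E^\times$ with an explicit extension
$$0\too E^\times\too\cE_E^\vee\too\bigoplus_\alpha\Hom_\Z(v_\alpha(\Z),\Z)\too0$$
dual to the classes $c_{\un}$. The sum runs over the components of $Z$ of codimension one. The proof restricts a function to sufficiently generic lines, defined over a large field, and applies van der Put's theorem there. It does not use the theorems of Gekeler, Junger and Gehrmann--Sprehe on invertible functions, which are special cases of Theorem \ref{units}. Combining both sections, we obtain a universal property of the module $\cA_E^\times$ itself (Corollary \ref{initial}).

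Section \ref{S3} spells out the results for Grassmannians, quadrics and period domains.

\subsection*{Notation}
Spaces $C(X,Y)$ of continuous maps carry the compact-open topology. Without a subscript, $\Hom$ denotes continuous homomorphisms, and $\HH^1_{\ct}$ denotes continuous cocycles modulo coboundaries. An abelian group is \emph{prodiscrete} if it is a countable projective limit of discrete groups. A topological abelian group $N$ has \emph{enough characters} if $\Hom(N,\R/\Z)$ separates its points. Analytic spaces are Berkovich spaces. Simple roots are numbered as in Bourbaki.

\section{Universal extensions for adjoint groups}\label{S1}
Throughout, $G$ is an adjoint semisimple group over $F$ and $\pi\colon\tG\to G$ is its simply connected cover. A tilde denotes preimages in $\tG$. The group $G$ acts on $\tG$ by conjugation.

\subsection{Parabolic subgroups}\label{parabolic}
Fix a minimal $F$-parabolic subgroup $P_0=M_0U_0$, a maximal $F$-torus $T\subseteq M_0$ and, over a separable closure $F^s$, a Borel subgroup $T\subseteq B\subseteq P_0$. Let $\Delta$ be the set of simple roots, with the $*$-action of $\Gal(F^s/F)$, and let $\omega_\alpha$, $\alpha\in\Delta$, be the fundamental weights. A simple root is \emph{distinguished} if it is not a root of $M_0$.

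Let $\alpha$ be distinguished, with field of definition $F_\alpha$. The maximal parabolic subgroup $P_\alpha\supseteq B$ attached to $\alpha$ contains $P_0$. Both $P_\alpha$ and the character $\omega_\alpha$ of $\tP_\alpha$ are defined over $F_\alpha$. The intersection $P_{[\alpha]}$ of the Galois conjugates of $P_\alpha$ is a maximal $F$-parabolic subgroup. We put
$$S_\alpha=(G/P_{[\alpha]})(F)=G(F)/P_{[\alpha]}(F)=\tG(F)/\tP_{[\alpha]}(F).$$
This space is compact and totally disconnected, and $\tG(F)\to S_\alpha$ has a continuous section.

We will use the following standard facts.

(F1) The map $\tG(F)\rtimes M_0(F)\to G(F)$ is onto and has a continuous section. Indeed, $\tG(F)\to(G/P_0)(F)$ has a continuous section and $U_0$ lifts to $\tG$. The kernel consists of the pairs $(x^{-1},\pi(x))$ with $x\in\tM_0(F)$.

(F2) The group of $F$-points of an isotropic, almost $F$-simple, simply connected group is perfect (see \cite{PR}). For an anisotropic one it is the norm one group $D^1$ of a division algebra $D$ (see \cite{BT}).

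(F3) Let $M\supseteq M_0$ be a standard Levi subgroup over $F$ and $M'$ the derived group of $\tM$. Since $M'$ is simply connected, $\HH^1(F,M')$ is trivial (see \cite{BT}). So the fundamental weights induce a topological isomorphism $\tM(F)/M'(F)\cong\prod_\beta F_\beta^\times$, where $\beta$ runs over the Galois orbits of simple roots outside $M$.

(F4) By \cite{Ti66}, Table II, the absolutely simple groups over $F$ that are isotropic but not quasi-split are the following, where types $B$ and $D$ have rank at least $3$ and $4$ respectively.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
type & distinguished roots\\ \hline
${}^1A_{md-1}$, $m,d\ge2$ & $\alpha_d,\alpha_{2d},\dots,\alpha_{(m-1)d}$\\
${}^2A_{2r+1}$, $r\ge1$ & all except $\alpha_{r+1}$\\
$B_n$ & all except $\alpha_n$\\
$C_{2r}$, $C_{2r+1}$, $r\geq1$ & $\alpha_2,\alpha_4,\dots,\alpha_{2r}$\\
${}^1D_n$ & all except $\alpha_{n-1},\alpha_n$\\
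${}^1D_{2r}$, ${}^2D_{2r+1}$, ${}^2D_{2r+2}$, ${}^1D_{2r+3}$ & $\alpha_2,\alpha_4,\dots,\alpha_{2r}$ and their conjugates\\
${}^1E_6$ & $\alpha_2,\alpha_4$\\
$E_7$ & $\alpha_1,\alpha_3,\alpha_4,\alpha_6$
\end{tabular}
\end{center}
In the first row $\tG=\SL_m(D)$ for a division algebra $D$ of degree $d$. The fourth and sixth rows belong to hermitian and skew-hermitian spaces of Witt index $r$ over the quaternion division algebra.

For the rest of Section \ref{S1} we fix a distinguished root $\alpha$. We write $P=P_{[\alpha]}=MU$ with $M\supseteq M_0$, and $S=S_\alpha$, with base point $s_0$.

\subsection{Steinberg representations and measures}
For a topological abelian group $N$ we put
$$v(N)=v_\alpha(N)=C(S,N)/N.$$
For a profinite set $\Sigma$ let $\Dist_0(\Sigma)$ be the group of homomorphisms $C(\Sigma,\Z)\to\Z$ that kill the constants, with the topology of pointwise convergence. Thus $\Dist_0(S)=\Hom_\Z(v(\Z),\Z)$. If $N$ is prodiscrete, then every $\phi\in C(\Sigma,N)$ is locally constant modulo each open subgroup of $N$. This defines $\int\phi\,d\mu\in N$, which depends continuously on $\mu\in\Dist_0(\Sigma)$. If $N$ is written multiplicatively, the integral is a limit of products.

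\begin{Lem}\label{coinv}
The group of $G(F)$-coinvariants of $\Dist_0(S)$ is zero.
\end{Lem}
\begin{proof}
Any two points of $S$ lie in a common translate of the open cell $U^-(F)s_0$. Hence $\Dist_0(S)$ is generated by translates of measures $\mu\in\Dist_0(S)$ supported in that cell. Choose $t\in M(F)$ contracting $U^-(F)$. The supports of the measures $t^k\mu$ shrink to $s_0$, and these measures have mass zero. So $\nu=\sum_{k\ge0}t^k\mu$ converges, and $\mu=\nu-t\nu$.
\end{proof}

\subsection{Extensions attached to characters}\label{extensions}
The following construction adapts the one in \cite{Ge}, Section 1, which goes back to \cite{Ding} and \cite{GeL}. Put
$$A_\alpha=\tM(F)/[M(F),\tM(F)],$$
the quotient by the subgroup generated by all $mxm^{-1}x^{-1}$ with $m\in M(F)$ and $x\in\tM(F)$. The fundamental weight induces a surjection $\omega_\alpha\colon A_\alpha\to F_\alpha^\times$.

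Let $\chi\in\Hom(A_\alpha,N)$, viewed as a homomorphism on $\tP(F)$. Let $\cE(\chi)$ be the group of pairs $(\Phi,k)\in C(\tG(F),N)\times\Z$ with
$$\Phi(hb)=\Phi(h)+k\chi(b)\qquad\text{for all }h\in\tG(F),\ b\in\tP(F),$$
where $\Phi$ is taken modulo constants. Let $\tG(F)$ act by left translation and $m\in M_0(F)$ by $(m\Phi)(h)=\Phi(m^{-1}hm)$. For $x\in\tM_0(F)$ the pair $(x^{-1},\pi(x))$ sends $\Phi$ to $\Phi+k\chi(x)$. So by (F1) we obtain an exact sequence of $G(F)$-modules
$$0\too v(N)\too\cE(\chi)\too\Z\too0.$$
A continuous section $\sigma\colon S\to\tG(F)$ defines a preimage $\Phi_\sigma$ of $1\in\Z$ by $\Phi_\sigma(\sigma(s)b)=\chi(b)$. The cocycle $g\mapsto g\Phi_\sigma-\Phi_\sigma$ is continuous, again by (F1). Its class
$$c_\chi\in\HH^1_{\ct}(G(F),v(N))$$
is additive in $\chi$ and functorial in $N$. We put $c_{\un}=c_{\omega_\alpha}$.

The module $\cE(\omega_\alpha)$ only involves the simple factor of $G$ to which $\alpha$ belongs. \emph{For the rest of Section \ref{S1} we assume that $G$ is $F$-simple.} Then $G=\Res_{F_1/F}G_1$ with $G_1$ absolutely simple. Replacing $(G,F)$ by $(G_1,F_1)$ changes none of the objects above, so in the proofs we take $G$ to be absolutely simple.

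\begin{Lem}\label{injective}
We have $v(N)^{\tG(F)}=0$, and the map $\chi\mapsto c_\chi$ is injective.
\end{Lem}
\begin{proof}
We argue as in \cite{Ge}, Lemmas 1 and 4. Let $(\Phi,k)\in\cE(\chi)$ be fixed by $\tG(F)$, normalized by $\Phi(1)=0$. Then $\Phi(hh')-\Phi(h')$ does not depend on $h'$, so $\Phi$ is a homomorphism. By (F2) it is zero. The two claims are the cases $k=0$ and $k=1$.
\end{proof}

\subsection{Central extensions}
In this subsection $G$ is absolutely simple and isotropic. For $x\in F^\times$ put $d_x=\diag(x,1)$.

\begin{Lem}\label{sl2}
There are a finite unramified extension $L/F$, an $F$-homomorphism $j\colon\Res_{L/F}\SL_2\to\tG$ and a subgroup $R\subseteq F^\times$ with the following properties.
\begin{enumerate}
\item[(a)] Over $F^s$, the restriction of $j$ to each factor $\SL_2$ is the embedding attached to a long root of some maximal torus. The diagonal torus is mapped to $\tM_0$.
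\item[(b)] For each $x\in R$ there is $z\in M_0(F)$ with $zj(h)z^{-1}=j(d_xhd_x^{-1})$ for all $h\in\SL_2(L)$.
\item[(c)] Either $R=F^\times$, or $L=F$ and $[F^\times:R]=2$. If $G$ is split, then $L=F$ and $R=F^\times$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose first that the highest root $\theta$ is orthogonal to the roots of $M_0$. Then $\theta$ extends to an $F$-rational character of $M_0$, the root groups $U_{\pm\theta}$ are defined over $F$, and $M_0$ acts on them through $\theta^{\pm1}$. Take $L=F$ and let $j$ be attached to $\theta$. Then (a) holds, and so does (b) for any $R\subseteq\theta(M_0(F))$. If $G$ is split, then $\theta(T(F))=F^\times$ because $\theta$ is primitive in the root lattice. If not, then by (F4) the type is neither $A_1$ nor $C_n$. So $\theta$ is a fundamental weight, or the type is $A_n$ and $\theta=\omega_{\alpha_1}+\omega_{\alpha_n}$. By (F3), the group $R=\theta(\tM_0(F))$ is $F^\times$ or the norm group of a separable quadratic extension.

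By (F4), only the first and the fourth row of the table remain. Let $D$ be the division algebra involved, $L\subseteq D$ a maximal unramified subfield and $R=F^\times$. For $\tG=\SL_m(D)$, embed $\SL_2(L)$ in the upper left corner and take $z=\diag(x,1,\dots,1)$.

In the hermitian case write $D=L\oplus L\Pi$, with $\overline\Pi=-\Pi$ and $\Pi a=\overline a\Pi$ for $a\in L$. The space is an orthogonal sum of $r\geq1$ hyperbolic planes with Gram matrix $\left(\begin{smallmatrix}0&\Pi\\-\Pi&0\end{smallmatrix}\right)$ and at most one anisotropic line. The group $\SL_2(L)$ acts by isometries on the first plane, which defines $j$. Let $z$ be the similitude that acts as $d_x$ on each plane and as an element of reduced norm $x$ on the line.

In both cases each geometric factor $\SL_2$ acts on the standard representation of $\tG$ as the sum of its own standard representation and a trivial one. This gives (a).
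\end{proof}

The next lemma is a variant of well-known restriction theorems for metaplectic covers. We derive it from the main theorem of \cite{Pr}.

\begin{Lem}\label{restriction}
A topological central extension of $\tG(F)$ by $\R/\Z$ splits if its pullback to $\SL_2(L)$ splits as an abstract extension.
\end{Lem}
\begin{proof}
Let $\bmu_F$ be the group of roots of unity in $F$. By \cite{Pr}, the universal topological central extension of $\tG(F)$ has kernel $\bmu_F$. Hence there are exactly $|\bmu_F|$ classes of extensions by $\R/\Z$. It suffices to find a topological central extension by $\bmu_F$ whose pullback to $\SL_2(L)$ is classified by a surjection $\HH_2(\SL_2(L),\Z)\to\bmu_F$. Its pushouts to $\R/\Z$ then have pairwise distinct pullbacks, and so exhaust all classes.

By \cite{BD}, Theorem 4.7, central extensions of a simply connected semisimple $F$-group by $\mathbf K_2$ are classified, compatibly with pullback, by Weyl- and Galois-invariant integral quadratic forms on the coroot lattice. For $\tG$ take the form with value $1$ on the coroots of long roots. Passing to $F$-points and applying the Hilbert symbol $K_2(F)\to\bmu_F$ gives a topological central extension (\cite{BD}, Section 10).

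By Lemma \ref{sl2}(a), the form pulls back along $j$ to the form with value $1$ on all coroots. The same holds for the natural embedding $\Res_{L/F}\SL_2\to\SL_{2[L:F]}$, and the extension of the latter group is the one coming from the Steinberg group. So, up to sign, our pullback is classified by
$$\HH_2(\SL_2(L),\Z)\too K_2(L)\too K_2(F)\too\bmu_F.$$
The first map is onto and the second is the transfer. By the projection formula (\cite{Mi}, Section 14), the image contains the Hilbert symbols $(a,\Nm_{L/F}b)$ with $a\in F^\times$, $b\in L^\times$. Since $L/F$ is unramified, we can choose $b$ such that $\Nm_{L/F}b$ generates $\bmu_F$. This element has order $|\bmu_F|$ modulo $|\bmu_F|$-th powers. Surjectivity follows from the non-degeneracy of the Hilbert symbol.
\end{proof}

\begin{Pro}\label{splitting}
Let $N$ be a topological abelian group, and assume that $G$ is split or that $N$ has enough characters. Let $\cG$ be a central extension of $G(F)$ by $N$ given by a continuous $2$-cocycle. If $\cG$ splits over $M_0(F)$, then $\pi$ lifts to a unique homomorphism $\rho\colon\tG(F)\to\cG$, and $\rho$ is continuous.
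\end{Pro}
\begin{proof}
Since $\tG(F)$ is perfect, a lift is unique, and it exists if and only if the classifying homomorphism $\vartheta\colon\HH_2(\tG(F),\Z)\to N$ vanishes.

Recall from \cite{St}, Sections 6 and 7, that the universal central extension of $\SL_2(L)$ is generated by lifts $e_\pm(t)$ of the elementary matrices. Put
$$w(y)=e_+(y)e_-(-y^{-1})e_+(y),\qquad h(y)=w(y)w(1)^{-1}.$$
Then $\HH_2(\SL_2(L),\Z)$ is generated by the symbols $h(y)h(x)h(xy)^{-1}$. Let $\kappa(y,x)\in N$ be the image of this symbol under $\vartheta\circ j_*$.

Let $x\in R$ and let $z$ be as in Lemma \ref{sl2}(b). Conjugation by $d_x$ lifts to the automorphism $e_\pm(t)\mapsto e_\pm(x^{\pm1}t)$, which sends $h(y)$ to $h(xy)h(x)^{-1}$. The unique lift of $\pi\circ j$ to a homomorphism from the universal central extension to $\cG$ intertwines this automorphism with conjugation by a lift of $z$. Now $z$ and $\pi j(\diag(y,y^{-1}))$ are commuting elements of $M_0(F)$. Their lifts commute because $\cG$ splits over $M_0(F)$. Thus $h(y)$ and $h(xy)h(x)^{-1}$ have the same image in $\cG$, that is,
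\begin{equation}\label{symbol}
\kappa(y,x)=0\qquad\text{for all }y\in L^\times,\ x\in R.
\end{equation}

If $G$ is split, then $\HH_2(\tG(F),\Z)$ is generated by the symbols of a long root (\cite{St}, Section 7, and \cite{Ma}). Since $R=L^\times$, we get $\vartheta=0$.

If $N$ has enough characters, it suffices to prove $\vartheta=0$ for $N=\R/\Z$. By Moore's theorem \cite{Mo}, $\kappa$ is then the Hilbert symbol of $L$ composed with a character of $\bmu_L$, say of order $e$. So \eqref{symbol} means that $R\subseteq(L^\times)^e$. If $R=F^\times$, then $R$ contains a uniformizer of $L$. Otherwise $L=F$ and $e^2\le[F^\times:(F^\times)^e]\le2$. In both cases $e=1$. Hence $\kappa=0$, and Lemma \ref{restriction} gives $\vartheta=0$.

It remains to prove continuity. Let $C_1\subseteq C_2\subseteq\cdots$ be compact sets exhausting $\tG(F)$, and let $\Sigma_k$ be the set of products of $k$ commutators of elements of $C_k$. The map $(a,b)\mapsto\rho([a,b])$ is continuous, since $\rho([a,b])$ is the commutator of arbitrary lifts of $\pi(a)$ and $\pi(b)$. The surjection $C_k^{2k}\to\Sigma_k$ of compact Hausdorff spaces is a quotient map, so $\rho|_{\Sigma_k}$ is continuous. The sets $\Sigma_k$ cover $\tG(F)$, so by Baire's theorem one of them has an interior point. Thus $\rho$ is continuous at one point, and hence everywhere.
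\end{proof}

\subsection{The first cohomology group}

\begin{Thm}\label{H1}
Let $G$ be adjoint and $F$-simple, and let $N$ be a topological abelian group. Assume that $G$ is split or that $N$ has enough characters. Then
$$\Hom(A_\alpha,N)\too\HH^1_{\ct}(G(F),v_\alpha(N)),\quad\chi\longmapsto c_\chi$$
is an isomorphism.
\end{Thm}
\begin{proof}
By Lemma \ref{injective} only surjectivity is left. Given a continuous cocycle $c$, put
$$\cG=\{(\phi,g)\in C(S,N)\rtimes G(F)\mid \phi\text{ represents }c(g)\}.$$
This is a central extension of $G(F)$ by $N$. The condition $\phi(s_0)=0$ defines a continuous section. On the preimage of $P(F)$ the map $(\phi,g)\mapsto\phi(s_0)$ is a homomorphism, so $\cG$ splits over $P(F)$. Proposition \ref{splitting} yields a continuous homomorphism $\rho(h)=(\phi_h,\pi(h))$ on $\tG(F)$.

The function $\Phi(h)=-\phi_h(hs_0)$ is continuous. Since $\phi_{hh'}=\phi_h+h\phi_{h'}$, it satisfies
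\begin{equation}\label{Phi}
\Phi(hh')=\Phi(h')-\phi_h(hh's_0).
\end{equation}
Let $\chi$ be its restriction to $\tP(F)$. By \eqref{Phi} we have $\Phi(hb)=\Phi(h)+\chi(b)$ for $b\in\tP(F)$. In particular $\chi$ is a homomorphism. It kills the unipotent radical, whose $F$-points are commutators in $\tP(F)$. By uniqueness, $\rho$ is equivariant for conjugation by $G(F)$. Hence $\chi$ is invariant under $M(F)$ and factors through $A_\alpha$.

Thus $(\Phi,1)\in\cE(\chi)$, and \eqref{Phi} shows that $h\Phi-\Phi=\phi_h$. So the cocycle $g\mapsto c(g)-(g\Phi-\Phi)$ vanishes on the normal subgroup $\pi(\tG(F))$. It therefore takes values in $v(N)^{\tG(F)}=0$.
\end{proof}

\begin{Rem}
It matters that $G$ is adjoint. If $F$ has characteristic different from $2$, the metaplectic double cover of $\SL_2(F)$, pushed out to $\R/\Z$, splits over the Borel subgroup but not over $\SL_2(F)$. So the analogue of Proposition \ref{splitting} for $\SL_2$ is false.
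\end{Rem}

\subsection{The exceptional cases}
We now compute $A_\alpha$.

\begin{Def}
The pair $(G,\alpha)$ is \emph{exceptional} if $p$ is odd, $G_1$ is the quaternionic group of type $C_{2r+1}$ or ${}^1D_{2r+3}$ and relative rank $r\geq1$, and $\alpha=\alpha_{2r}$.
\end{Def}
In these cases $P$ is the stabilizer of a maximal isotropic subspace.

\begin{Pro}\label{A}
The group $A_\alpha$ is locally compact and Hausdorff, and $\omega_\alpha\colon A_\alpha\to F_\alpha^\times$ is an open surjection. Its kernel has order two if $(G,\alpha)$ is exceptional, and is trivial otherwise.
\end{Pro}
\begin{proof}
By (F3) the map is open and onto, with kernel $M'(F)/[M(F),\tM(F)]$. Write $M'=\prod_iM_i$ with almost $F$-simple factors. Since $G$ is adjoint, the centre of $M$ is an induced torus, so $M(F)\to\prod_iM_i^{\mathrm{ad}}(F)$ is onto. Commutators only depend on images in the adjoint group. It follows that $[M(F),\tM(F)]=\prod_iC_i$, where $C_i\subseteq M_i(F)$ is generated by the commutators of $M_i^{\mathrm{ad}}(F)$ with the image of $\tM(F)$. If $M_i$ is isotropic, then $C_i=M_i(F)$ by (F2).

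Otherwise $M_i(F)=D^1$ for a central division algebra $D$ of degree $d\ge2$ over a finite extension $F'$ of $F$. The image of $\tM(F)$ in $M_i^{\mathrm{ad}}(F)=D^\times/F'^\times$ contains that of $D^1$. It is therefore determined by its group of reduced norms $W\subseteq F'^\times/(F'^\times)^d$.

\emph{The quotient $D^1/C_i$ in terms of $W$.} By Riehm's theorem, $[D^1,D^1]=D^1\cap(1+\mathfrak m_D)$ (see \cite{Ri}, p.~521, or \cite{HV}, Corollaire 7.2). In particular $C_i$ is open in $D^1$, which proves the topological assertions. We may now compute in
$$D^\times/(1+\mathfrak m_D)=k_D^\times\rtimes\Pi^\Z.$$
Here $k_D/k$ is the residue extension of $D/F'$, and the uniformizer $\Pi$ acts by a generator $\tau$ of its Galois group. The image of $D^1$ is the group $k^1=\{\tau(a)/a\}$ of elements of norm one, and that of $[D^\times,D^1]$ is $\{\tau(a)/a\mid a\in k^1\}$. Hence $\tau(a)/a\mapsto\Nm_{k_D/k}(a)$ induces
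$$D^1/[D^\times,D^1]\cong k^\times/(k^\times)^d.$$
Via reduced norms, the commutator on $D^\times$ becomes an alternating pairing $\langle\ ,\ \rangle$ on $F'^\times$ with values in this group. It is given by $\langle\Nrd\Pi,u\rangle=\bar u$ and $\langle u,u'\rangle=1$ for units $u,u'$. Therefore
\begin{equation}\label{quotient}
D^1/C_i\cong\bigl(k^\times/(k^\times)^d\bigr)\big/\langle F'^\times,W\rangle.
\end{equation}

\emph{The group $W$.} Let $\beta_1,\dots,\beta_{d-1}$ be the simple roots, in order, of a geometric factor of $M_i$ defined over $F'$. After reversing the order if necessary, the $d$-dimensional representation of $\tM$ of highest weight $\omega_{\beta_1}$ descends to a homomorphism $\tM_{F'}\to\GL_1(D)$ that lifts the projection to $\PGL_1(D)$ (see \cite{Ti71}). Its reduced norm is the sum of its weights,
$$d\omega_{\beta_1}-\sum_l(d-l)\beta_l=\sum_{\gamma}n_\gamma\omega_\gamma,\qquad n_\gamma=-\sum_l(d-l)\,\beta_l(\gamma^\vee),$$
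where $\gamma$ runs over the conjugates of $\alpha$. By (F3), $W$ is the image of $F_\alpha^\times$ under $t\mapsto\prod_{\iota}\iota(t)^{n_{\iota\alpha}}$, the product being over the $F$-embeddings $\iota\colon F_\alpha\to F^s$.

The roots $\beta_l$ form a connected component, without distinguished vertices, of the Dynkin diagram with the orbit of $\alpha$ removed. Inspection of (F4) leaves three possibilities.
\begin{enumerate}
\item[(i)] The type is $C_{2r+1}$, $\alpha=\alpha_{2r}$ and $\beta_1=\alpha_{2r+1}$, so that $d=2$. Or the type is ${}^1D_{2r+3}$, $\alpha=\alpha_{2r}$ and the $\beta_l$ are the last three roots, so that $d=4$ and $\alpha$ is joined to $\beta_2$. In both cases $F'=F_\alpha=F$ and $n_\alpha=2$. So $W$ consists of the squares, and \eqref{quotient} equals $k^\times/(k^\times)^2$.
\item[(ii)] The type is ${}^2A_{2r+1}$ and $\alpha$ is conjugate to $\alpha_r$. Then $F'=F$ and $W$ is the image of the norm from the quadratic extension $F_\alpha$. Or the type is ${}^2D_{2r+2}$, $\alpha=\alpha_{2r}$ and $\beta_1$ is one of the last two roots. Then $F'/F$ is quadratic and $W$ is the image of $F^\times$. In both cases $d=2$. If $p=2$, then $k^\times=(k^\times)^2$. If $p$ is odd, then $W\neq1$ and the pairing on $F'^\times/(F'^\times)^2$ is non-degenerate. Either way \eqref{quotient} is trivial.
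\item[(iii)] In all other cases $F'=F_\alpha=F$ and $\alpha$ is joined to an end $\beta$ of the chain, with $\beta(\alpha^\vee)=-1$. Then $n_\alpha\equiv\pm1\bmod d$, so $W$ is everything and \eqref{quotient} is trivial.
\end{enumerate}
At most one factor $M_i$ is of the first kind, and the proposition follows.
\end{proof}

\begin{Cor}\label{universal}
Let $G$ be adjoint and $F$-simple.
\begin{enumerate}
\item[(a)] If $G$ is split, then \eqref{univmap} is bijective for every topological abelian group $N$.
\item[(b)] If $(G,\alpha)$ is not exceptional, then \eqref{univmap} is bijective for every $N$ with enough characters.
\item[(c)] If $(G,\alpha)$ is exceptional, then \eqref{univmap} is not surjective for $N=A_\alpha$.
\end{enumerate}
\end{Cor}
\begin{proof}
Since $\lambda_*(c_{\un})=c_{\lambda\circ\omega_\alpha}$, this follows from Theorem \ref{H1} and Proposition \ref{A}.
\end{proof}

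The smallest exception is of type $C_3$. There $\tM(F)=D^\times\times D^1$, and the quadratic character of $D^1$ gives a smooth extension of $\Z$ by $v(\Z/2\Z)$ that does not come from $c_{\un}$.

\section{Invertible analytic functions on subsets of flag varieties}\label{S2}
We first describe the invertible functions on the complement of an arbitrary compact family of Schubert divisors, and then bring in the action of $G(F)$. In Sections \ref{schubert} and \ref{lines} the base field is any complete, non-trivially valued, non-Archimedean field $K$, and $G\supseteq B\supseteq T$ are split over $K$.

\subsection{Schubert divisors}\label{schubert}
Fix $J\subseteq\Delta$. Let $Q$ be the parabolic subgroup containing the opposite Borel subgroup $B^-$ whose Levi factor has simple roots $\Delta\setminus J$. Put $X=G/Q=\tG/\widetilde Q$. For $\alpha\in J$ let $\delta_\alpha$ be the generalized principal minor. This is the regular function on $\tG$ with $\delta_\alpha(1)=1$ and
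\begin{equation}\label{minor}
\delta_\alpha(qgb)=\omega_\alpha(q)\,\delta_\alpha(g)\,\omega_\alpha(b)\qquad\text{for }q\in\tP_\alpha^-,\ b\in\tP_\alpha.
\end{equation}
The equation $\delta_\alpha(x^{-1})=0$ defines a prime divisor $\cD_\alpha\subseteq X$, and these are all the $B$-stable prime divisors. The stabilizer of $\cD_\alpha$ is $P_\alpha$. So the points $s=gP_\alpha$ of $(G/P_\alpha)(K)$ give pairwise distinct, geometrically irreducible divisors $\cD_s=g\cD_\alpha$.

Suppose we are given compact, possibly empty, subsets $\Sigma_\alpha\subseteq(G/P_\alpha)(K)$ for $\alpha\in J$, a compact subset $C\subseteq G(K)$, and a closed, possibly empty, subvariety $Y\subseteq X$ of codimension at least two. Put
\begin{equation}\label{Omega}
\Omega=X^{\an}\setminus\Bigl(\bigcup_{\alpha\in J}\bigcup_{s\in\Sigma_\alpha}\cD_s^{\an}\ \cup\ \bigcup_{g\in C}gY^{\an}\Bigr).
\end{equation}
Choose continuous sections $\sigma_\alpha\colon\Sigma_\alpha\to\tG(K)$. The removed set is compact because $G(K)$ acts continuously on $X^{\an}$. So $\Omega$ is open. It is non-empty, as it contains all points over the generic point of $X$. We give $\cO(\Omega)^\times$ the topology of uniform convergence on affinoid subdomains.

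Let $\mathcal U\subseteq\Omega$ be an affinoid domain over which $\tG\to X$ has a section $x\mapsto\tilde x$. Then $s\mapsto\delta_\alpha(\tilde x^{-1}\sigma_\alpha(s))$ is a continuous map from $\Sigma_\alpha$ to the prodiscrete group $\cO(\mathcal U)^\times$. For $\mu\in\Dist_0(\Sigma_\alpha)$ we can form the multiplicative integral
$$f^\alpha_{\mu}(x)=\int_{\Sigma_\alpha}\delta_\alpha(\tilde x^{-1}\sigma_\alpha(s))\,d\mu(s).$$
By \eqref{minor}, changing $\tilde x$ multiplies the integrand by a factor independent of $s$. Since $\mu$ has mass zero, the integrals glue to $f_\mu^\alpha\in\cO(\Omega)^\times$. The construction commutes with extension of $K$.

\subsection{Restriction to generic lines}\label{lines}
We use van der Put's theorem in the following form (see \cite{vdP} and \cite{FvdP}, Theorem 2.7.11). Let $\Sigma\subseteq\PP^1(K)$ be compact, and let $l_z$ be a linear form with zero $z$ that depends continuously on $z\in\Sigma$. Then every invertible function on $\PP^{1,\an}\setminus\Sigma$ is uniquely of the form $f=a\int l_z\,d\mu(z)$, with $a\in K^\times$ and $\mu\in\Dist_0(\Sigma)$. The measure of a compact open subset is a sum of slopes of $\log|f|$ along finitely many annuli. So it is determined by $|f|$ at finitely many points.

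\begin{Thm}\label{units}
For $\Omega$ as in \eqref{Omega}, the map
$$K^\times\times\prod_{\alpha\in J}\Dist_0(\Sigma_\alpha)\too\cO(\Omega)^\times,\quad(a,(\mu_\alpha))\longmapsto a\prod_{\alpha\in J}f^\alpha_{\mu_\alpha}$$
is an isomorphism of topological groups.
\end{Thm}
\begin{proof}
A function that becomes constant over a complete extension of $K$ lies in $K$. Hence we may assume that $K$ is algebraically closed. For $\beta\in\Delta$ let $\varphi_\beta\colon\SL_2\to\tG$ be the associated homomorphism and $u_\beta(t)=\varphi_\beta\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. For $\beta\in J$ let $\LL_\beta\cong\PP^1$ be the image of $\varphi_\beta(\SL_2)$ in $X$.

\emph{Step 1: a generic point.} Let $\widetilde\Omega\subseteq\tG^{\an}$ be the preimage of $\Omega$, and pick $x_0\in\widetilde\Omega(K)$. By smoothness there are a neighbourhood $\BB$ of $x_0$ isomorphic to a closed unit polydisc and an $\epsilon\in|K^\times|$ such that $(x,t)\mapsto xu_\beta(t)$ maps $\BB\times\{|t|\le\epsilon\}$ into $\widetilde\Omega$ for all $\beta$. Let $K'$ be a completed algebraic closure of the completed residue field of the Gauss point of $\BB$, and let $\eta\in\BB(K')$ be the tautological point. Evaluation at $\eta$ is injective on $\cO(\BB)$. In particular, $\eta$ lies on no proper closed $K$-subvariety of $\tG$.

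\emph{Step 2: the lines through it.} Fix $\beta\in J$. Let $Y'\subseteq X$ be a closed $K$-subvariety of codimension at least two. By homogeneity, $\{(g,y)\in\tG\times\LL_\beta\mid gy\in Y'\}$ has dimension less than $\dim\tG$. Its image in $\tG$ is therefore not dense, and so the line $\eta\LL_\beta$ misses $Y'$. This applies to $gY$ for $g\in C$, and to $\cD_s\cap\cD_{s'}$ for distinct $s,s'\in\Sigma_\beta$.

For $s\in\Sigma_\alpha$ consider the regular function
$$h\longmapsto\delta_\alpha\bigl(\varphi_\beta(h)^{-1}\eta^{-1}\sigma_\alpha(s)\bigr)$$
on $\SL_2$ over $K'$. It is non-zero at $h=1$. By \eqref{minor} it is constant if $\alpha\ne\beta$, and it is a linear form $l_s$ in the second column of $h$ if $\alpha=\beta$. The zero $z(s)\in\PP^1(K')$ of $l_s$ depends continuously on $s$, and $z$ is injective by the previous paragraph. Thus $z$ is a homeomorphism onto its image, and
$$\eta\LL_\beta\cap\Omega_{K'}\cong\PP^{1,\an}_{K'}\setminus z(\Sigma_\beta).$$
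On this curve $f^\alpha_\mu$ is constant for $\alpha\neq\beta$, while $f^\beta_\mu$ restricts to $\int l_s\,d\mu(s)$.

Let $f\in\cO(\Omega)^\times$. By van der Put's theorem over $K'$, there are unique measures $\mu_\beta\in\Dist_0(\Sigma_\beta)$ such that
$$f_0=f\Big/\prod_{\beta\in J}f^\beta_{\mu_\beta}$$
is constant on each curve $\eta\LL_\beta\cap\Omega_{K'}$. This proves injectivity. It also shows that $\mu_\beta$ depends continuously on $f$. So the theorem follows once we know that $f_0$ is constant.

\emph{Step 3: $f_0$ is constant on an open set.} View $f_0$ as a function on $\widetilde\Omega$. For $\beta\in J$ expand $f_0(xu_\beta(t))=\sum_{k\ge0}a_k(x)t^k$ with $a_k\in\cO(\BB)$. By Step 2 we have $a_k(\eta)=0$ for $k\ge1$, and hence $a_k=0$. Thus
\begin{equation}\label{invariance}
f_0(xu_\beta(t))=f_0(x)\qquad\text{for }x\in\BB(K),\ |t|\le\epsilon.
\end{equation}
This also holds for $\beta\notin J$, because then $u_\beta(t)\in\widetilde Q$.

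Let $s_{\beta_1}\cdots s_{\beta_m}$ be a reduced expression for the longest element of the Weyl group. The morphism
$$\mathbb A^m\too G/B^-,\quad(t_1,\dots,t_m)\longmapsto x_0u_{\beta_1}(t_1)\cdots u_{\beta_m}(t_m)B^-$$
is birational, being a translate of the Bott--Samelson resolution restricted to an open chart. A neighbourhood of $0$ in $K^m$ is Zariski dense and $G/B^-\to X$ is smooth. So the image of any such neighbourhood contains a non-empty open subset $\mathcal V$ of $X(K)$. Choose the neighbourhood so small that $|t_i|\le\epsilon$ and all partial products stay in $\BB(K)$. Then $\mathcal V\subseteq\Omega(K)$, and $f_0$ is constant on $\mathcal V$ by \eqref{invariance}.

\emph{Step 4: $f_0$ is constant.} Let $y_0\in\mathcal V$ and $y\in\Omega(K)$. Some translate of the open cell, which is an affine space, contains both points. So there is a morphism $\gamma\colon\PP^1\to X$ with $\gamma(0)=y_0$ and $\gamma(1)=y$. Each subvariety removed in \eqref{Omega} misses $y_0$, so its preimage is a finite set of $K$-points. Removing any set of $K$-points from $\PP^{1,\an}$ leaves a path-connected space. Hence $\gamma^{-1}(\Omega)$ is a connected smooth curve. The function $f_0\circ\gamma$ is constant near $0$, and the identity theorem gives $f_0(y)=f_0(y_0)$.
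\end{proof}

\subsection{The equivariant description}\label{equivariant}
We return to an arbitrary adjoint semisimple group $G$ over $F$. Let $E$ be a complete valued extension of $F$, and fix an embedding $F^s\subseteq E^s$. Let $J\subseteq\Delta$ be stable under $\Gal(E^s/E)$. Let $X$ be the $E$-variety of parabolic subgroups geometrically conjugate to $Q$. Every flag variety of $G_E$ is of this form. Let $Z\subsetneq X$ be a closed $P_0$-stable subvariety and put
$$\Omega=X^{\an}\setminus G(F)\cdot Z^{\an},\qquad\cA_E=\cO(\Omega).$$

Let $K/E$ be a finite Galois extension splitting $T$. The irreducible components of $Z_K$ are $P_0$-stable Schubert varieties. Those of codimension one are therefore the divisors $\cD_\alpha$ for $\alpha$ in a Galois-stable set $I\subseteq J$ of distinguished roots. Let $Y$ be the union of the other components, and write $G(F)=C\cdot P_0(F)$ with $C$ compact. Then $\Omega_K$ is of the form \eqref{Omega}, with $\Sigma_\alpha=S_\alpha$ for $\alpha\in I$ and $\Sigma_\alpha=\emptyset$ otherwise. In particular $\Omega$ is open.

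Choose a set $I_E$ of representatives for the $\Gal(E^s/E)$-orbits in $I$. For $\alpha\in I_E$ let $\lambda_\alpha\colon F_\alpha^\times\to E^\times$ be the restriction of the norm of $EF_\alpha/E$. If $F_\alpha\subseteq E$, this is just the inclusion. The fibre product over $\Z$ of the modules $\cE(\lambda_\alpha\circ\omega_\alpha)$ is an extension
$$0\too\bigoplus_{\alpha\in I_E}v_\alpha(E^\times)\too\cE_E\too\Z\too0$$
with class $(\lambda_{\alpha,*}(c_{\un}))_\alpha$. Following \cite{Ge}, we define its dual $\cE_E^\vee$ as the $G(F)$-module of pairs
$$(\xi,\mu)\in\Hom_\Z(\cE_E,E^\times)\times\bigoplus_{\alpha\in I_E}\Dist_0(S_\alpha)$$
such that $\xi$ restricts to integration against $\mu_\alpha$ on each $v_\alpha(E^\times)$. It is an extension of $\bigoplus_\alpha\Dist_0(S_\alpha)$ by $\Hom_\Z(\Z,E^\times)=E^\times$.

Let $\sigma=(\sigma_\alpha\colon S_\alpha\to\tG(F))_{\alpha\in I_E}$ be a family of continuous sections. Conjugate roots have the same space $S_\alpha$, so for $\mu=(\mu_\alpha)_{\alpha\in I_E}$ we can put
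$$f_{\sigma,\mu}(x)=\prod_{\alpha\in I_E}\ \prod_{\beta\in\Gal(E^s/E)\alpha}\ \int_{S_\alpha}\delta_\beta(\tilde x^{-1}\sigma_\alpha(s))\,d\mu_\alpha(s).$$

\begin{Thm}\label{main}
The map $\mu\mapsto f_{\sigma,\mu}$ induces a $G(F)$-equivariant isomorphism
$$\Xi^0_E\colon\bigoplus_{\alpha\in I_E}\Hom_\Z(v_\alpha(\Z),\Z)\too\cA_E^\times/E^\times,$$
which does not depend on $\sigma$. There is a unique $G(F)$-equivariant isomorphism
$$\Xi_E\colon\cE_E^\vee\too\cA_E^\times$$
that is the identity on $E^\times$ and induces $\Xi_E^0$.
\end{Thm}
\begin{proof}
Apply Theorem \ref{units} to $\Omega_K$, using the section $\sigma_\alpha$ for all conjugates of $\alpha\in I_E$. An element $\tau\in\Gal(K/E)$ carries $\delta_\beta$ to $\delta_{\tau\beta}$ for $\beta\in I$, as these functions are characterized by \eqref{minor}. It carries the projection $X_K\to G/P_\beta^-$ to the one for $\tau\beta$, and it fixes the values of the sections. Hence $\tau(f^\beta_\nu)=f^{\tau\beta}_\nu$ for all $\nu\in\Dist_0(S_\beta)$. Taking Galois invariants, we find that
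\begin{equation}\label{product}
E^\times\times\bigoplus_{\alpha\in I_E}\Dist_0(S_\alpha)\too\cA_E^\times,\quad(a,\mu)\longmapsto af_{\sigma,\mu}
\end{equation}
is an isomorphism of topological groups.

Let $\Phi_\sigma=(\Phi_{\sigma_\alpha})_\alpha\in\cE_E$ be the preimage of $1\in\Z$ from Section \ref{extensions}, and define
$$\Xi_E(\xi,\mu)=\xi(\Phi_\sigma)\cdot f_{\sigma,\mu}.$$
By \eqref{product} this is an isomorphism of groups, and it is the identity on $E^\times$.

Any other family of sections has the form $\sigma'_\alpha(s)=\sigma_\alpha(s)b_\alpha(s)$ with continuous maps $b_\alpha\colon S_\alpha\to\tP_{[\alpha]}(F)$. Put $t_\alpha=\lambda_\alpha\circ\omega_\alpha\circ b_\alpha$. The definition of $\Phi_\sigma$ and \eqref{minor} give
\begin{equation}\label{change}
\Phi_{\sigma'}=(t_\alpha^{-1})_\alpha\cdot\Phi_\sigma,\qquad f_{\sigma',\mu}=f_{\sigma,\mu}\cdot\prod_\alpha\int t_\alpha\,d\mu_\alpha.
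\end{equation}
So neither $\Xi_E$ nor $\Xi_E^0$ depends on $\sigma$.

By (F1) it suffices to check equivariance for $h\in\tG(F)$ and for $m\in M_0(F)$. Define new sections by
$${}^h\sigma_\alpha(s)=h\,\sigma_\alpha(h^{-1}s),\qquad{}^m\sigma_\alpha(s)=m\,\sigma_\alpha(m^{-1}s)\,m^{-1}.$$
For $g\in\{h,m\}$ we then have
\begin{equation}\label{transport}
g\Phi_\sigma=\Phi_{{}^g\sigma},\qquad gf_{\sigma,\mu}=f_{{}^g\sigma,g\mu}.
\end{equation}
Only the second formula for $g=m$ needs an argument. If $\tilde m\in\tM_0$ is a lift of $m$ over an algebraic closure, then
$$\delta_\beta(\tilde x^{-1}\tilde m\,\sigma_\alpha(s))=\delta_\beta(\tilde x^{-1}\,m\sigma_\alpha(s)m^{-1})\,\omega_\beta(\tilde m),$$
and the constant $\omega_\beta(\tilde m)$ disappears on integration. From \eqref{transport} we get
$$\Xi_E(g\xi,g\mu)=(g\xi)(\Phi_{{}^g\sigma})\cdot f_{{}^g\sigma,g\mu}=\xi(\Phi_\sigma)\cdot gf_{\sigma,\mu}=g\,\Xi_E(\xi,\mu).$$

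Finally, two isomorphisms as in the theorem differ by a $G(F)$-invariant homomorphism $\bigoplus_\alpha\Dist_0(S_\alpha)\to E^\times$. It is trivial by Lemma \ref{coinv}.
\end{proof}

Together with Section \ref{S1}, the theorem characterizes $\cA_E^\times$ without reference to analytic geometry.

\begin{Cor}\label{initial}
Let $G$ be $F$-simple and $(G,\alpha)$ not exceptional. Take $E=F_\alpha$, $X=G/P_\alpha^-$ and $Z=\cD_\alpha$. Let $\mathcal M$ be a prodiscrete group with a continuous $G(F)$-action. Let $\mathcal M\to\cA_E^\times/E^\times$ be a continuous, open, equivariant, surjective homomorphism, and assume that $G(F)$ acts trivially on its kernel $N$. Then the projection $\cA_E^\times\to\cA_E^\times/E^\times$ lifts to a unique continuous equivariant homomorphism $\cA_E^\times\to\mathcal M$.
\end{Cor}
\begin{proof}
Identify $\cA_E^\times/E^\times$ with $\Dist_0(S_\alpha)$ by \eqref{product}. Since $v_\alpha(\Z)$ is free of countable rank, this is a countable product of copies of $\Z$. Lifting the standard generators to a null sequence gives a continuous additive section $i\colon\Dist_0(S_\alpha)\to\mathcal M$.

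Integration identifies $v_\alpha(N)$ with $\Hom(\Dist_0(S_\alpha),N)$, the inverse being evaluation on differences of Dirac measures. So $g\mapsto gig^{-1}-i$ is a continuous cocycle with values in $v_\alpha(N)$. As $i$ varies, it runs through a cohomology class $[\mathcal M]$. Using the section $\mu\mapsto f_{\sigma,\mu}$, we see from \eqref{change} and \eqref{transport} that $[\cA_E^\times]=-c_{\un}$.

By Corollary \ref{universal} there is a unique $\lambda\in\Hom(E^\times,N)$ with $\lambda_*[\cA_E^\times]=[\mathcal M]$. Choose $i$ such that this equality holds for the cocycles. Then $af_{\sigma,\mu}\mapsto\lambda(a)+i(\mu)$ is a lift as required. Any other lift also restricts to $\lambda$ on $E^\times$, and so agrees with this one by Lemma \ref{coinv}.
\end{proof}

\section{Examples and applications}\label{S3}

\subsection{Grassmannians}
Let $G=\PGL_n$ and $\alpha=\alpha_r$. Then $S_\alpha$ is the set of $r$-planes in $F^n$. Restricting functions from $\GL_n(F)$ to $\SL_n(F)$ identifies the extension $\cE(\lambda)$ of \cite{Ge} with our $\cE(\lambda\circ\omega_\alpha)$. By Corollary \ref{universal},
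$$\HH^1_{\ct}(\PGL_n(F),v_r(N))\cong\Hom(F^\times,N)$$
for all $F$, all $0<r<n$ and all topological abelian groups $N$.

For $J=\{\alpha\}$ and $Z=\cD_\alpha$, the space $\Omega$ consists of the $(n-r)$-planes that are complementary to every $F$-rational $r$-plane. So Theorem \ref{main} realizes each of Gehrmann's extensions by invertible analytic functions. The case $r=n-1$ is the main theorem of \cite{Ge}.

\subsection{Symmetric spaces of orthogonal groups}
Assume that $F$ has characteristic different from $2$. Let $(V,\langle\ ,\ \rangle)$ be a non-degenerate quadratic space of dimension at least $5$, and let $X\subseteq\PP(V)$ be the quadric of isotropic lines. The symmetric space of Darmon--Gehrmann--Lipnowski (see \cite{DGL} and \cite{GS}) is
$$X_V=\{[x]\in X^{\an}\mid\langle x,w\rangle\neq0\text{ for all }[w]\in X(F)\}.$$
This is our $\Omega$ for the adjoint group $G$ of $\SO(V)$, with $Z$ a tangent hyperplane section. The corresponding root is defined over $F$ and is not exceptional. Choose generators $w_s$ of the lines $s\in X(F)$ continuously. By Theorem \ref{main}, every invertible analytic function on $X_V$ over a complete extension $E$ is uniquely of the form
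$$x\longmapsto a\int_{X(F)}\langle x,w_s\rangle\,d\mu(s),\qquad a\in E^\times,\ \mu\in\Dist_0(X(F)).$$
By Corollary \ref{initial}, the module $\cO(X_V)^\times$ is the universal prodiscrete extension of $\Dist_0(X(F))$ by a trivial $G(F)$-module.

\subsection{Period domains}
Consider the weakly admissible period domain attached to a basic element $b$, as in \cite{CDHN}. Its complement in the flag variety is the union of the $J_b(F)$-translates of finitely many Schubert varieties that are stable under a minimal parabolic subgroup of $J_b$ (see \emph{loc.~cit.}, Section 1.3). So Theorem \ref{main}, applied to the adjoint group of $J_b$, determines its invertible functions as a $J_b(F)$-module. In particular, non-constant ones exist if and only if one of these Schubert varieties is a divisor.

\subsection{Lifting obstructions}
Keep the notation of Section \ref{equivariant}, and let $\Gamma$ be any subgroup of $G(F)$. By Theorem \ref{main}, a theta cocycle, that is, a class in $\HH^i(\Gamma,\cA_E^\times/E^\times)$, is the same as a family of classes $\kappa_\alpha\in\HH^i(\Gamma,\Dist_0(S_\alpha))$, $\alpha\in I_E$. By \eqref{change} and \eqref{transport}, its image under the connecting homomorphism is, up to sign,
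$$\sum_{\alpha\in I_E}\kappa_\alpha\cup\lambda_{\alpha,*}(c_{\un})\in\HH^{i+1}(\Gamma,E^\times).$$
The theta cocycle lifts to $\HH^i(\Gamma,\cA_E^\times)$ exactly when this class vanishes. For Drinfeld's space, this is the relation that leads to $\mathcal L$-invariants in \cite{Ge}, Section 3.

\end{document}
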